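\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\ast@}{\alpha_{\mathrm{st}}}
\newcommand{\als}{\alpha_{\mathrm{st}}}
\newcommand{\ow}{\overline{w}}

\title{Zero energy disks for Legendrian surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D42, 53D40}

\begin{document}

\begin{abstract}
Let $X_\Lambda$ be the Weinstein cobordism obtained by attaching thin handles along a link $\Lambda$ of Legendrian spheres. The Legendrian surgery formulas rest on the following fact: the holomorphic disks in $X_\Lambda$ that connect a Reeb chord or orbit created by the surgery to the corresponding word of Reeb chords of $\Lambda$ have algebraic count $\pm1$. We prove this without gluing and without induction on the word. We translate the core disks until the disks to be counted have zero energy. Exactly one disk then remains, and Stokes' theorem shows that it is transversely cut out.
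\end{abstract}

\maketitle

\section{Introduction}

The effect of attaching Weinstein handles along a link $\Lambda$ of Legendrian spheres is governed by the Chekanov--Eliashberg algebra of $\Lambda$. This is the content of the surgery formulas of Bourgeois, Ekholm and Eliashberg \cite{BEE}, see also \cite{EL}. The maps in these formulas count holomorphic disks in the surgery cobordism. They are triangular with respect to action, and they are invertible because their diagonal entries equal $\pm1$.

The computation of the diagonal entries was outlined in \cite{BEE} and is the main result of Ekholm's paper \cite[Theorem 1.3]{E19}. The survey \cite{E24} follows the same route. For a one-letter word, a cobordism is tailored to the chord, an explicit strip in it is shown to be unique, and the cobordism is deformed back. Longer words are reached by induction, by gluing disks at their corners and examining the ends of one-dimensional moduli spaces with boundary on parallel copies of the co-core. Cyclic words require a further argument with annuli.

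Here all words and cyclic words are treated at once. A Reeb trajectory crosses the handle $\{|q|\le 1,\ |p|\le 1\}$ along a straight segment on which $p$ is a constant unit vector $v$. If the core is translated from $\{p=0\}$ to $\{p=v\}$, it contains that segment. Once each boundary arc has been translated by its own vector, the disks to be counted have zero energy. There is then exactly one of them, and it is transversely cut out. No disk breaks during the translation, so the original count is $\pm1$.

We now state the results. Let $(Y,\alpha)$ be a closed contact manifold of dimension $2n-1$, $n\ge2$, for instance the boundary of a Weinstein manifold. No filling and no assumption on $c_1$ or $\pi_1$ is needed. Let $\Lambda\subset Y$ be a link of parameterized Legendrian spheres. We take the data to be generic: Reeb chords and orbits are non-degenerate, no Reeb trajectory meets $\Lambda$ more than twice, and no two chord endpoints are antipodal. A word of chords is \emph{composable} if each chord starts on the component where the previous one ends. Its action $\act$ is the sum of the actions of its letters. Fix a cut-off $\act_0$ that is not the action of a word or an orbit.

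Sections \ref{S:local} and \ref{S:cob} construct the cobordism $X_\Lambda(\epsilon)$ with handles of width $\epsilon$. Its negative end is $Y$ and its positive end is $Y_\Lambda(\epsilon)$. We write $L$ for the core disks, $C$ for the co-core disks, and $\Gamma\subset Y_\Lambda(\epsilon)$ for the boundary of $C$. In Section \ref{S:Reeb} we prove the following counterpart of \cite[Theorem 1.2]{E19}.

\begin{thm}\label{t:Reeb}
For all small $\epsilon$, the Reeb chords of $\Gamma$ and the Reeb orbits of $Y_\Lambda(\epsilon)$ of action below $\act_0$ are non-degenerate. Below this action there are natural bijections
\begin{enumerate}
\item between chords of $\Gamma$ and composable words of chords of $\Lambda$;
\item between orbits of $Y_\Lambda(\epsilon)$ and the union of the orbits of $Y$ and the composable cyclic words.
\end{enumerate}
\end{thm}

Since $\act_0$ is arbitrary, the cut-off may be sent to infinity as the handles shrink. Write $\ow$ for the chord of a word $w$, and $\ow^\circ$ for the orbit of a cyclic word $w^\circ$.

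The space $\M(\ow,w)$ consists of holomorphic disks in $X_\Lambda(\epsilon)$ with a positive puncture at $\ow$. The two boundary arcs next to this puncture lie on $C$ and end in corners at $C\cap L$. The rest of the boundary lies on $L$, with negative punctures that spell $w$.

The space $\M(\ow^\circ,w^\circ)$ consists of disks with boundary on $L$, with negative punctures that spell $w^\circ$, and with a positive interior puncture at $\ow^\circ$. This puncture carries an asymptotic marker, which maps to a chosen point of the geometric orbit. In both cases the negative punctures are unlabeled, and words are read in the direction of the Reeb flow.

Fix an almost complex structure $J_Y$ on $\R\times Y$ adjusted to $\alpha$. We call $J$ on $X_\Lambda(\epsilon)$ \emph{admissible} if it is compatible with the symplectic form, adjusted in the ends, and equal to $J_Y$ outside the handles. Sections \ref{S:aux} and \ref{S:count} prove the main theorem.

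\begin{thm}\label{t:count}
For all small $\epsilon$ and every admissible $J$, the following holds after a generic small perturbation of $J$ with compact support in the handles.
\begin{enumerate}
\item For each composable word $w$ of action below $\act_0$, the space $\M(\ow,w)$ is a compact, transversely cut out, oriented $0$-manifold with algebraic count $\pm1$.
\item For each composable cyclic word $w^\circ$ of action below $\act_0$ and each choice of marker, the same is true of $\M(\ow^\circ,w^\circ)$.
\end{enumerate}
No perturbation is needed for a space that is already transversely cut out.
\end{thm}

The perturbation is an ordinary almost complex structure, except for periodic cyclic words. Their disks can be multiply covered, and we let the perturbation depend on the marker, as in \cite[Section 2]{E19}. We do not reprove the theorem on anchoring in that section, which is independent of Theorem \ref{t:count}. Nor do we need the auxiliary counts in the symplectization that enter the induction of \cite{E19}.

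Several ingredients have precedents. Triangular isomorphisms whose diagonal entries are solutions of zero energy appear, for cotangent bundles, in work of Abbondandolo--Schwarz \cite{AS} and Cieliebak--Latschev \cite{CL}. Finding the new chords as fixed points goes back to \cite{BEE,E19}, see also \cite{Av}. Monotonicity and deformation invariance are used for one-letter words in \cite{E19}. Lemma \ref{l:small} is in the spirit of the local area estimates of Fish--Hofer \cite{FH}, and Lemma \ref{l:tame} uses Thurston's trick for fibered symplectic forms. For $n=1$, B\"acke \cite{B} finds the disks by cutting the surface open and applying the Riemann mapping theorem. The step that appears to be new is the translation of the cores.

\section{Local models}\label{S:local}

This section describes the handle, together with the family of $1$-forms and translated cores that will deform the counting problem. The forms are Liouville forms that are allowed to degenerate. Their differentials play the role that $d\alpha$ plays in a symplectization.

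\subsection{The basic form}
Use coordinates $(q,p)\in\R^n\times\R^n$ and put $r=|q|$. Fix a smooth function $a(r)$ with $a=r$ near $0$, $a'>0$ on $[0,2)$, and $a=1$ on $[2,\infty)$. Set
\[
Q=a(r)\frac qr,\qquad \vartheta=p\cdot dQ+d(p\cdot q),\qquad F=|p|^2-\tfrac12|q|^2,
\]
and let $L=\{p=0\}$ and $C=\{q=0\}$. Near $C$ we have the usual Weinstein form $\vartheta=2p\cdot dq+q\cdot dp$. Away from $C$ put
\[
x=q/r,\qquad p_r=p\cdot x,\qquad \eta=a(r)(p-p_rx),\qquad \mu=|\eta|,\qquad z=rp_r .
\]
Then $(x,\eta)\in T^*S^{n-1}$, $|p|^2=p_r^2+\mu^2/a^2$, and
\[
\vartheta=a'p_r\,dr+\eta\cdot dx+dz,\qquad d\vartheta=a'\,dp_r\wedge dr+d\eta\wedge dx .
\]
The vector field $Z=-r\pa_r+(1+a')p_r\pa_{p_r}+a'\eta\cdot\pa_\eta$ equals $2p\cdot\pa_p-q\cdot\pa_q$ near $C$. It satisfies
\begin{equation}\label{e:Z}
\vartheta(Z)=0,\qquad \iota_Zd\vartheta=a'\vartheta,\qquad Z|p|^2\ge 2p_r^2+2a'|p|^2 .
\end{equation}
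In particular $ZF>0$ away from the origin.

Every flow line of $Z$ outside $C$ comes from $\{r\ge2\}$. There $y=(x,\eta,z)\in J^1S^{n-1}$ is constant along it, and we label the flow line by this value. The pair $(F,y)$ identifies $\R^{2n}\setminus C$ with the complement of $[0,\infty)\times S^{n-1}$ in $\R\times J^1S^{n-1}$. In these coordinates
\[
\vartheta=e^f\als,\qquad \als=dz+\eta\cdot dx,
\]
where $Zf=a'$ and $f=0$ for $r\ge2$. Hence $\vartheta$ is a contact form on every hypersurface transverse to $Z$.

\subsection{The boundary of the handle}
Let $0<\delta<\frac1{25}$. Choose a smooth unbounded function $k$ with $k=0$ on $(-\infty,3-\delta]$ and $0<k'\le\delta$ elsewhere. Define
\[
H=|p|^2-1-k(r+\mu^2),\qquad W=\{H=0\},\qquad W_0=W\cap\{r\le2\}.
\]

\begin{lma}\label{l:wall}
Every flow line of $Z$ outside $L$ crosses $W$ exactly once, transversely. On $W_0$ we have $1\le|p|^2\le1+\delta$. On $W\setminus W_0$ the Reeb field is $\pa_z$.

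A Reeb trajectory of $W$ meets $W_0$ in at most one compact interval, called its \emph{passage}. During it $Q$ moves from some $x\in S^{n-1}$ to some $x'\in S^{n-1}$. A passage that meets $C$ or has $|x-x'|>4\sqrt\delta$ is \emph{straight}: near it $W=\{|p|=1\}$, the vector $p$ is constant on it, and $Q$ runs along a segment in the direction $p$. Every segment with endpoints on $S^{n-1}$ and length greater than $4\sqrt\delta$ occurs.
\end{lma}

\begin{proof}
By \eqref{e:Z} and $\mu\le|p|$,
\[
ZH\ge 2p_r^2+2a'(|p|^2-k'\mu^2)+k'r\ge0 .
\]
If $ZH=0$ at a point of $W$, then $p_r=a'=k'=0$. But then $r\ge2$ and $\mu=|p|\ge1$, which forces $k'>0$. So $ZH>0$ on $W$. Along each flow line outside $L$, the function $H$ is negative in the distant past and positive in the distant future. On $W_0$ we have $0\le|p|^2-1\le\delta(|p|^2-1+\delta)$, which gives the bounds on $|p|$.

Away from $C$ the Reeb field is a positive multiple of
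\[
2p_r\,\pa_r+(2a'\mu^2a^{-3}+k')\,\pa_{p_r}+2a'(a^{-2}-k')\,V .
\]
Here $V$ is the geodesic field on $T^*S^{n-1}$, which preserves $\mu$ and moves $x$ at speed $\mu$. Along the flow of this field $\mu$ is constant, $r$ is convex, and $z$ is strictly increasing. This gives the single compact passage.

If $\mu^2<1-\delta$, then $k=0$ near the passage. Since $d\vartheta=dp\wedge dQ$, the passage is straight, and $\mu$ is the distance from its segment to the origin. All segments of length greater than $4\sqrt\delta$ arise in this way. If $\mu^2\ge1-\delta$, then $p_r^2\le2\delta$ at both ends of the passage. Since $|\dot x|\le\dot p_r/\mu$, we get $|x-x'|\le2\sqrt{2\delta}/\mu<4\sqrt\delta$.
\end{proof}

\subsection{Collapsing onto the boundary}
The flow of $Z$ gives coordinates $(\tau,b)\in\R\times W$ on $\R^{2n}\setminus L$.

\begin{lma}\label{l:collapse}
There is a smooth family of maps $\Phi_s(\tau,b)=(T_s(\tau,b),b)$, $0\le s\le1$, such that
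\begin{itemize}
\item[(a)] $T_s=\tau$ for $\tau\le-1$, and $T_s=0$ for $\tau\ge1$;
\item[(b)] $\pa_\tau T_s\ge0$, with strict inequality for $\tau<0$;
\item[(c)] $\Phi_s$ fixes $\{|p|=s\}$ pointwise.
\end{itemize}
\end{lma}

\begin{proof}
The conditions are convex, so by a partition of unity it suffices to work near one pair $(s,b)$. Fix a smooth function $h$ with $h(\tau)=\tau$ for $\tau\le-1$, $h'>0$ for $\tau<0$, and $h=0$ for $\tau\ge0$. If $|p(b)|>s$, take $T_s=c\,h(\tau/c)$ with $c>0$ small.

Otherwise $s=|p(b)|=1$, so $k'=0$ at $b$ and $Z|p|^2>0$ there. For nearby pairs, the equation $|p|=s$ then has a single solution $\tau=-d$, where $d\ge0$ is small and smooth. Let $\chi$ be supported in $[-1,1]$, equal to $1$ on $[-\frac12,\frac12]$, and non-increasing on $[0,1]$. Take $T_s=h(\tau)-(d+h(-d))\chi(\tau)$. This works because $d+h(-d)$ is small and non-negative.
\end{proof}

Extend $\Phi_s$ by the identity over $L$, and put $\vartheta_s=\Phi_s^*\vartheta=e^{f\circ\Phi_s}\als$. These forms have the following properties.
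\begin{itemize}
\item[(P1)] $\vartheta_s$ is a positive multiple of $\vartheta$ and equals $\vartheta$ near the origin. Moreover $\iota_Zd\vartheta_s=\kappa\,\vartheta_s$ with $\kappa\ge0$.
\item[(P2)] $\vartheta_s=\als$ on $\{r\ge6\}$, which contains $\{F\le-18\}$, and on every flow line through $W\setminus W_0$. There is $F_0\ge32$ such that on $\{F\ge F_0\}$ the form $\vartheta_s$ is the pull-back of $\vartheta|_W$ along the flow lines.
\item[(P3)] If $b\in W$ has $|p|=1$, then $\Phi_1$ maps the forward flow line of $b$ to $b$.
\item[(P4)] If $d\vartheta_s$ is degenerate at a point with $r\ge2$, its kernel there is $\{dx=d\eta=0\}$.
\end{itemize}
The first three follow directly from Lemma \ref{l:collapse}, using $Zr=-r$ and the compactness of $W_0$. For (P4), note that the image of the point under $\Phi_s$ also has $r\ge2$. Indeed, if $\tau\ge0$, then $\Phi_s$ does not move the point forward. Otherwise $\Phi_s$ is a local diffeomorphism, so $d\vartheta$ is degenerate at the image. Thus the non-negative function $f\circ\Phi_s$ vanishes to first order, and $d\vartheta_s=d\als$ at the point.

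\subsection{Translated cores}
For $v\in\R^n$ let $g(x)=v\cdot x$, and consider the Legendrian sphere
\[
\Lambda(v)=\{\eta=dg,\ z=-g\}\subset J^1S^{n-1}.
\]
Suppose $|v|=s\le1$. Fix a smooth function $\beta$ with $\beta(\rho)=\rho$ for $\rho\le7$, $\beta=-1$ for $\rho\ge8$, and $|\beta|\le8$. Let $L(v)$ be the union of $\{p=v,\ r\le2\}$ and
\begin{equation}\label{e:Lv}
\{F=s^2-\tfrac12\rho^2,\quad \eta=dg,\quad z=\beta(\rho)g\},\qquad \rho\ge2,\ x\in S^{n-1}.
\end{equation}
For $\rho\le7$ this is the plane $\{p=v\}$, with $\rho=r$. For $\rho\ge8$ it is the cylinder over $\Lambda(v)$. So $L(v)$ is a smooth copy of $\R^n$ that meets $C$ once, transversely, and $L(0)=L$. By Lemma \ref{l:collapse}(c) and (P2),
\begin{equation}\label{e:exact}
\vartheta_s|_{L(v)}=\vartheta|_{L(v)}=d\bigl((a+\beta)g\bigr),\qquad (p\cdot dQ)|_{L(v)}=d(ag),\qquad \vartheta_s|_C=0,
\end{equation}
where $a$ and $\beta$ are evaluated at $\rho$. The function $(a+\beta)g$ vanishes on $C$ and for $\rho\ge8$.

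\section{Construction of a cobordism}\label{S:cob}

We now attach the model to $\R\times Y$ and recall the analytic facts that will be used.

\subsection{The cobordism}
Fix $\delta$ so that $5\sqrt\delta$ is smaller than the distance in $S^{n-1}\subset\R^n$ between any two endpoints, on the same component of $\Lambda$, of chords of action below $\act_0$. Identify a neighborhood of each component with a neighborhood of the zero section in $(J^1S^{n-1},\als)$.

The model \emph{handle} is the union of $C$ and the flow lines whose labels satisfy $|\eta|,|z|\le10$. It contains all $L(v)$ and the set $\{r\le2,\ F\le2\}\supset W_0$. For each component, remove $\R\times\{|\eta|,|z|<10\epsilon\}$ from $\R\times Y$, and glue in a handle by
\[
(F,x,\eta,z)\mapsto(t,x,\epsilon\eta,\epsilon z),\qquad t=\epsilon F .
\]
The result $X=X_\Lambda(\epsilon)$ carries a function $t$. By (P2) it also carries $1$-forms $\theta_s$, equal to $\epsilon\vartheta_s$ in the handles and to $\alpha$ outside. Extend $Z$ as a positive multiple of $\pa_t$.

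On the ends $\{|t|\ge\epsilon F_0\}$, the form $\theta_s$ is independent of $s$ and $t$. It is $\alpha$ on the negative end. On the positive end it defines the contact manifold $Y_\Lambda(\epsilon)$, which in each handle is part of $(W,\epsilon\vartheta)$. The negative end of $L(v)$ is $\Lambda(\epsilon v)\subset Y$.

Away from the critical points of $t$, let $R$ be the Reeb field of $\theta_s$ on the levels of $t$. Put $P=\langle Z,R\rangle$ and $\xi=\ker\theta_s\cap\ker dt$. By (P1) the splitting $TX=P\oplus\xi$ is orthogonal for $d\theta_s$, and $d\theta_s(Z,R)=\kappa\ge0$. Hence $e^t\theta_s$ is a Liouville form, and its Liouville field is a positive multiple of $Z$. We give $X$ the Weinstein structure $(e^t\theta_0,t)$. It has one critical point of index $n$ in each handle, with core $L$, co-core $C$, and attaching link $\Lambda$.

Choose a smooth family $J_s$, $0\le s\le1$, such that $J_sZ=(Zt)R$ and $J_s$ restricts to a $d\theta_s$-compatible structure on $\xi$. We take it translation invariant in the ends and equal to $J_Y$ outside the handles. Near the critical points we use $J_s\pa_p=\pa_q$, which has the required form because $\vartheta\circ J_s=dF$. Then $J_0$ is admissible, and
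\begin{equation}\label{e:pos}
\text{$d\theta_s\ge0$ on complex lines, with equality only on the planes $P=\ker d\theta_s$.}
\end{equation}

\subsection{Analytic background}
We use three standard results, all of which are also used in \cite{E19}.

\smallskip
(M) \emph{Monotonicity} \cite[Lemma 5.2]{BEHWZ}. Give $\R\times Y$ the metric $dt^2+\alpha^2+d\alpha(\cdot,J_Y\cdot)$. There is $c_0>0$ such that the following holds for all small $\varrho$. A non-constant $J_Y$-holomorphic curve that is proper and has no boundary in a ball of radius $\varrho$, and passes through its center, has area at least $c_0\varrho^2$ in the ball.

\smallskip
(C) \emph{Compactness} \cite[Sections 10 and 11.3]{BEHWZ}, see also \cite{Ab,CEL} and \cite[Appendix B]{E08}. Consider an exact cobordism with contact ends, a tame almost complex structure adjusted in the ends, and transverse exact Lagrangians that are cylindrical in the ends. Let these data vary in a compact smooth family, with non-degenerate chords and orbits up to a given energy. Then a sequence of punctured disks of at most that energy has a subsequence converging to a stable building. The domains collapse along finitely many disjoint arcs and circles, each of which converges to a point, a chord, or an orbit. If the building has one component, the subsequence converges in the moduli space. The contact manifolds may be open, provided the disks stay over a compact subset.

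\smallskip
(T) \emph{Transversality} \cite[Chapter 3]{MS}, \cite[Appendix B]{E08}. With small exponential weights and variable conformal structure, the Cauchy--Riemann operator is Fredholm. An orientation of its determinant line orients its regular zeros. If every solution has an injective point in an open set $U$, then a generic perturbation of the almost complex structure in $U$ makes all solutions regular. The same holds for paths, relative to regular endpoints.

\section{Reeb chords and Reeb orbits}\label{S:Reeb}

In this section we find the new chords and orbits by solving one equation for the directions of their passages.

Let $c$ be a chord of $\Lambda$. It is non-degenerate, so for small $v,v'\in\R^n$ there is a unique nearby chord $c(v,v')$ from $\Lambda(v)$ to $\Lambda(v')$. This chord is non-degenerate and depends smoothly on $(v,v')$. A trajectory enters and leaves a straight passage of direction $v$ along $z$-lines that meet $\Lambda(\epsilon v)$. Therefore:
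\begin{itemize}
\item[($*$)] A trajectory that follows $c$ from a straight passage of direction $v$ to one of direction $v'$ runs along $c(\epsilon v,\epsilon v')$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:Reeb}]
For small $\epsilon$, the orbits of $Y$ of action below $\act_0$ miss the handles. Conversely, an orbit without passages is an orbit of $Y$. Any other chord or orbit consists of passages, each of action $O(\epsilon)$, alternating with Reeb segments of $Y$. Such a segment has its endpoints within $O(\epsilon)$ of $\Lambda$ and leaves a fixed neighborhood of $\Lambda$. By compactness it is close to a chord. So the trajectory follows a composable word or cyclic word, and by the choice of $\delta$ all its passages are straight.

Fix $w=c_1\cdots c_m$. For $v_0,\dots,v_m$ in the unit ball, let $x_j^-$ and $x_j^+$ be the $x$-coordinates of the initial and final points of $c_j(\epsilon v_{j-1},\epsilon v_j)$. Put $x_0^+=x_{m+1}^-=0$. For a cyclic word, take the indices modulo $m$ instead. By Lemma \ref{l:wall} and ($*$), the trajectories that follow $w$ correspond to the solutions of
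\begin{equation}\label{e:fix}
v_j=\frac{x_{j+1}^--x_j^+}{|x_{j+1}^--x_j^+|}\qquad\text{for all }j .
\end{equation}
The right hand side has derivative $O(\epsilon)$. It is therefore a contraction, and there is exactly one solution. The resulting trajectory has action $\act(w)+O(\epsilon)$.

A solution of the linearized flow on the contact planes that is periodic, or tangent to $\Gamma$ at both ends, solves the linearization of \eqref{e:fix}. So it does not vary the $v_j$, and by ($*$) it vanishes. This proves non-degeneracy.
\end{proof}

The orbit of a non-periodic cyclic word is simple. The chord of a word is injective on its interior. Otherwise it would wind around a closed orbit and cross $\Gamma$ in an intermediate passage, which requires antipodal chord endpoints.

\section{Auxiliary cobordisms and basic holomorphic disks}\label{S:aux}

Fix a word or cyclic word $w=c_1\cdots c_m$ of action below $\act_0$. From now on $\ow$ denotes its chord or orbit, $\M$ its moduli space, and $(v_j)$ the solution of \eqref{e:fix}. We first pass to a covering in which different boundary arcs lie in different handles. There we translate the cores and exhibit a disk of zero energy.

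\subsection{Curves of small energy}

\begin{lma}\label{l:small}
There is $\act_1>\act_0$ with the following property. Let $N_1\subset Y$ be an open set that contains $\Lambda$ and all chords and orbits of action at most $\act_1$. Then there are $E>0$ and a compact neighborhood $U$ of $\Lambda$ such that a curve $u$ lies in $\R\times N_1$ whenever
\begin{itemize}
\item $u$ is a proper $J_Y$-holomorphic curve in $\R\times(Y\setminus U)$, without boundary or constant components;
\item $\int u^*d\alpha\le E$, and $\int_{t_0<t<t_0+1}u^*(dt\wedge\alpha)\le\act_0$ for all $|t_0|\ge2$.
\end{itemize}
\end{lma}

\begin{proof}
Take $\act_1>\max(\act_0,100\,\act_0/c_0)$. If the claim fails, there are curves $u_i$ with $E_i\to0$ and $U_i$ shrinking to $\Lambda$, passing through points $(t_i,y_i)$ with $y_i\to y\notin N_1$. The point $y$ lies on no chord or orbit of action at most $\act_1$. So there is an interval $I\ni0$ of length $\act_1$ over which its trajectory is embedded and misses $\Lambda$.

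Fix a small $\varrho$. Let $0\le\chi\le1$ be equal to $1$ on the $2\varrho$-ball about $(t_i,y)$ and supported in the $3\varrho$-ball. For $h\in[-4,4]\times I$, let $\chi_h$ be its translate under the commuting flows of $\pa_t$ and $R$. Put
\[
M_i(h)=\int u_i^*(\chi_h^2\,dt\wedge\alpha).
\]
The area form of $u_i$ is $dt\wedge\alpha+d\alpha$, so (M) gives $M_i(0)\ge c_0\varrho^2-E_i$ for large $i$.

Write $d\chi_h=(\pa_t\chi_h)\,dt+(R\chi_h)\,\alpha+\nu$, where $\nu$ annihilates $\pa_t$ and $R$. On a holomorphic curve, $\nu\wedge\alpha$ and $\nu\wedge dt$ are bounded by a constant times the geometric mean of the densities $dt\wedge\alpha$ and $d\alpha$. Apply Stokes' theorem to $\chi_h^2\alpha$ and to $\chi_h^2\,dt$, and use the Cauchy--Schwarz inequality. This gives
\[
|\nabla M_i|\le K\bigl(\sqrt{M_iE_i}+E_i\bigr),
\]
with $K$ independent of $i$. So $\sqrt{M_i+E_i}$ has gradient $O(\sqrt{E_i})$, and $M_i(h)\ge c_0\varrho^2-o(1)$ uniformly in $h$.

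Choose $t_0=t_i\pm2$ with $|t_0|\ge2$. Integrate $M_i(h)$ over those $h$ with $t_i+h_1\in[t_0+\frac14,t_0+\frac34]$. They form a set of measure $\act_1/2$. The trajectory of $y$ has no period less than or equal to $\act_1$. So, for small $\varrho$, the values of $h$ for which a given point lies in the support of $\chi_h$ fit in a square of side $7\varrho$. Hence $\frac12\act_1c_0\varrho^2\le49\varrho^2\act_0$, a contradiction.
\end{proof}

\subsection{A covering and a deformation}
Let $N\subset Y$ be a regular neighborhood of the union of $\Lambda$ and its chords of action at most $\act_1$. Choose it disjoint from the orbits of action at most $\act_1$. Let $X^N\subset X$ consist of the handles and the part of $X$ over $N$. It is homotopy equivalent to the oriented graph with one vertex for each handle and one edge for each of these chords. The class of $\ow$ in this graph is $w$.

Counting edges with signs defines a homomorphism from $\pi_1(X^N)$ to $\Z/(m+1)$ if $w$ is a word, and to $\Z/m$ if $w$ is cyclic. Let $\widetilde X\to X^N$ be the associated covering. Fix a lift of $\ow$. In the cyclic case, do so by fixing a lift of the marked point. The lift, again denoted $\ow$, has its passages in \emph{pairwise distinct} handles $\HH_j$. In particular it is embedded.

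For $0\le s\le1$, equip $\widetilde X$ with $\theta_s$ and $J_s$, and let $L_s$ be the union of the disks $L(sv_j)\subset\HH_j$. For $-1\le s\le0$, put $\theta_s=\theta_0$ and $L_s=L_0$. On this interval let $J_s$ be a path of admissible structures from $J_{-1}=J$ to $J_0$. Such a path exists because the space of admissible structures is contractible.

Let $\M_s$ be the space of $J_s$-holomorphic disks in $\widetilde X$ defined like $\M$, but with $L_s$ in place of $L$, with no marker, and with negative punctures at the chords
\[
c_{j,s}=c_j(\epsilon s_+v_{j-1},\epsilon s_+v_j),\qquad s_+=\max(s,0).
\]
In $\widetilde X$, the symbol $C$ refers to the co-cores of $\HH_0$ and $\HH_m$. It does not occur in the cyclic case. A \emph{small perturbation} will mean a $C^\infty$-small change of almost complex structure, supported in a fixed compact subset of the handles.

\begin{lma}\label{l:tame}
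There are $1$-forms $\Theta_s$ on $\widetilde X$, smooth in $s$ on $[-1,0]$ and on $[0,1]$, such that $d\Theta_s$ tames $J_s$ and vanishes on $L_s$ and $C$. In the ends, $\Theta_s$ is $\theta_s$ times a bounded increasing function of $t$.
\end{lma}

\begin{proof}
Let $\phi(t)$ be positive and bounded, with $\phi'>0$ and with $\phi=e^t$ for $|t|\le\epsilon F_0$. For $s\le0$ take $\phi\theta_0$. For $s\ge0$ we combine $\theta_s$ with two other forms that are closed on $L_s$ and $C$.

Let $\chi(F)$ decrease from $1$ on $\{F\le\frac32\}$ to $0$ on $\{F\ge2\}$. On $\{F\le2\}$ the form $\epsilon\vartheta$ extends by $\alpha$ outside the handles. Put
\[
\Theta'=\chi\,\epsilon\vartheta+K(1-\chi)\theta_s ,
\]
with $K$ so large that $K\theta_s\ge\epsilon\vartheta$ where $\chi'\ne0$. By \eqref{e:Z} and (P1) we have $d\Theta'(Z,R)\ge0$, with strict inequality where $r<2$ and $F\le\frac32$.

On $L_s$, regard $\phi$ as a function of $\rho$, and let $\psi(\rho)=\int_\rho^\infty\frac{a+\beta}{a}\,d\phi$. This function is smooth on $L_s$ and vanishes for $\rho\ge8$. Extend it with compact support in the handles and in $\{F<\frac32\}$. By \eqref{e:exact}, the form
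\[
\Theta''=\phi\,\theta_s+\epsilon\psi\,p\cdot dQ
\]
is closed on $L_s$ and $C$.

Suppose that $d\theta_s$ and $d\Theta'$ both vanish on the plane $P$ at some point. Then the point lies outside the support of $\psi$, or it has $r\ge2$. In the second case $P=\{dx=d\eta=0\}$ by (P4), and $d(\psi\,p\cdot dQ)$ vanishes on this plane. In both cases $d\Theta''=\phi'\,dt\wedge\theta_s>0$ on $P$. By \eqref{e:pos} and compactness, $\Theta_s=K_1\theta_s+K_2\Theta'+\Theta''$ works for $K_1\gg K_2\gg1$.
\end{proof}

\begin{lma}\label{l:confine}
There is a compact set $N'\subset N$ such that, for all small $\epsilon$ and all admissible $J$, the disks in $\M$ and in $\M_s$ lie over $N'$ outside the handles. Lifting identifies $\M$ with $\M_{-1}$. Both statements persist under small perturbations.
\end{lma}

\begin{proof}
For $s\ge0$, Stokes' theorem and \eqref{e:exact} give
\[
\int u^*d\theta_s=\act(\ow)-\sum_j\act(c_{j,s})=O(\epsilon).
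\]
For $s\le0$, and for disks in $\M$, let $\bar t$ be $t$ truncated to $[-\epsilon F_0,\epsilon F_0]$. Then
\[
\int u^*d(e^{\bar t}\theta_0)=e^{\epsilon F_0}\act(\ow)-e^{-\epsilon F_0}\act(w)=O(\epsilon).
\]
Both integrands are non-negative, and outside the handles they dominate $\frac12u^*d\alpha$. Stokes' theorem also bounds the action of each level curve of $t$ in the ends by $\act(w)+O(\epsilon)<\act_0$. The constants do not depend on $J$. A small perturbation changes these estimates by a small multiple of the area in its support, and this area is bounded by Lemma \ref{l:tame}.

Now apply Lemma \ref{l:small} to the part of the disk outside the handles, projected to $\R\times Y$. Take for $N_1$ a relatively compact subset of $N$ together with small tubes around the orbits. The disk is connected and meets a handle, so it misses the tubes.

A disk in $\M(\ow,w)$ has a unique lift asymptotic to the chosen chord. A disk in $\M(\ow^\circ,w^\circ)$ lifts because its boundary has $m$ letters. Exactly one of its lifts sends the marker to the chosen point. The boundary of the lift is homotopic to $\ow$, so it passes through the handles $\HH_j$ in order. Conversely, disks in $\M_{-1}$ project to $\M$. In the cyclic case they carry a unique marker, since the lifted orbit is simple.
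\end{proof}

\subsection{The basic disk}

\begin{lma}\label{l:S}
The space $\M_1$ contains an embedded disk $S$ with $TS=\ker d\theta_1$, whose interior misses $L_1\cup C$. Near a dense set of points of $S$, the kernel of $d\theta_1$ is a two-dimensional foliation. Near $\pa S$, the manifolds $L_1$ and $C$ are foliated by curves tangent to $P$.
\end{lma}

\begin{proof}
Outside the handles let $S=\R\times\ow$. In $\HH_j$ put $v=v_j$. The passage of $\ow$ has $p=v$, so it lies in $L(v)$. Let $S_{\rm mid}$ be the union of the forward flow lines of $Z$ that start on this passage. By (P3), near the interior of $S_{\rm mid}$ the form $\vartheta_1$ is pulled back from $W$. So $S_{\rm mid}$ is tangent to its kernel.

Before the passage, $\ow$ runs along the $z$-line over a point $(x,\eta)$ with $\eta=dg$ and $g=v\cdot x<0$. It enters $W_0$ at $(F,z)=(-1,2g)$. In the $(F,z)$-plane over $(x,\eta)$, consider the curve \eqref{e:Lv}, which starts at this point. Prolong it by the ray $\{z=2g,\ F\ge-1\}$, which is an edge of $S_{\rm mid}$. Let $S_{\rm in}$ be the part of the plane on the side of smaller $z$.

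An interior point of $S_{\rm in}$ has either $z<2g$ or $F<-18$. In the first case its flow line has $H>0$ at $r=2$, so it crosses $W$ outside $W_0$. In both cases $\vartheta_1=\als$ nearby, by (P2). So $S_{\rm in}$ is tangent to the kernel as well. Define $S_{\rm out}$ symmetrically at the other end of the passage.

The pieces fit smoothly. Near each ray their union is the forward flow-out of $\ow\subset W$, since \eqref{e:Lv} follows $\ow$ for $\rho$ near $2$. In the first and last handles of a word, the passage starts or ends at $C\cap L(v)$. There one piece is absent, and the corresponding edge of $S_{\rm mid}$ lies in $C$.

The union $S$ is an embedded disk with the required boundary. Its ends are the trivial strip or cylinder over $\ow$ and, by ($*$), the trivial strips over the $c_{j,1}$. It is holomorphic because $\ker d\theta_1=P$ is complex. Its interior misses $C$ and the part \eqref{e:Lv} of $L(v)$ by construction. It misses the rest of $L(v)$ because it has $|p|>1$ where $r\le2$.

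Finally, the same construction applied to parallel segments foliates $L(v)$ near $\pa S$ by curves tangent to $P$. The co-core is foliated by flow lines of $Z$.
\end{proof}

\section{Counting holomorphic disks}\label{S:count}

We show that $S$ is the only element of $\M_1$ and that it is regular. We then show that the count does not depend on $s$.

\subsection{Uniqueness and transversality of the basic disk}

\begin{lma}\label{l:unique}
$\M_1=\{S\}$.
\end{lma}

\begin{proof}
Let $u\in\M_1$. By Stokes' theorem, $d\theta_1$ and $d\Theta_1$ have the same integrals over $u$ as over $S$. The first integral is zero, so $u$ is tangent to $P$ by \eqref{e:pos}. Near the positive puncture, $u$ therefore lies over a single Reeb trajectory, which must be $\ow$.

By uniqueness for ordinary differential equations, a map tangent to $P$ that meets the interior $S^\circ$ of $S$ takes values in $S^\circ$ near that point. The boundary of $u$ misses $S^\circ$. So the set of points of $S^\circ$ in the image of $u$ is open, by the open mapping theorem. It is non-empty, and it is closed because $u$ is proper. Thus $u$ covers $S$.

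Since $u$ and $S$ have the same $d\Theta_1$-area, $u$ has degree one over $S^\circ$ and maps almost every point into $S^\circ$. Hence $u$ is a conformal parameterization of $S$.
\end{proof}

\begin{lma}\label{l:regular}
For small $\epsilon$, the linearized operator at $S$ is an isomorphism.
\end{lma}

\begin{proof}
The operator preserves the variations tangent to $S$. These are vector fields on the domain that vanish at the punctures. On them $\bar\pa$ is injective, because the domain is stable, and its cokernel is the space of variations of the conformal structure. So the tangential part is an isomorphism. It remains to treat the induced operator $D$ on the normal bundle $\nu$ of $S$; compare \cite[Section 3]{W}.

The bundle $\nu$ has the symplectic form $\Omega=\epsilon^{-1}d\theta_1$, which is compatible with $J_1$. It has a connection $\nabla_V\sigma=[V,\sigma]$, for $V$ tangent to $P$. On a dense set this is the linear holonomy of the foliation $\ker d\theta_1$, so $\nabla$ is flat and preserves $\Omega$. The leaves are holomorphic, so $D$ annihilates parallel sections. Hence $D\sigma=(\nabla\sigma)^{0,1}$. By Lemma \ref{l:S}, the boundary condition is a parallel Lagrangian subbundle $\nu_\pa$.

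For a $\nu$-valued $1$-form $\gamma$, let $\Omega(\gamma)$ denote the $2$-form $\Omega(\gamma\,\cdot,\gamma\,\cdot)$. Where $\gamma\ne0$, it is positive if $\gamma$ is complex linear and negative if $\gamma$ is anti-linear. If $\nabla\sigma$ decays exponentially at the punctures, then
\begin{equation}\label{e:Stokes}
\int_S\Omega(\nabla\sigma)=\frac12\int_{\pa S}\Omega(\sigma,\nabla\sigma).
\end{equation}

Let $\sigma\in\ker D$. Then $\nabla\sigma$ is complex linear, and the right hand side of \eqref{e:Stokes} vanishes. So $\sigma$ is parallel. Since it decays, it is zero.

An element of the cokernel is an exponentially decaying anti-linear form $\gamma$ with $\int\Omega(\nabla\sigma\wedge\gamma)=0$ for all test sections $\sigma$. Integration by parts gives $d^\nabla\gamma=0$ and $\gamma(T\pa S)\subset\nu_\pa$. Write $\gamma=\nabla\sigma$, with $\sigma$ tending to zero at the positive puncture. This normalization makes $\sigma$ single-valued in the cyclic case too. Along the arcs on $C$ we have $\sigma\in\nu_\pa$, so these arcs contribute nothing to \eqref{e:Stokes}.

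Over $\HH_j$, parallel sections are variations of the line that contains the passage. Write such a variation as $(\zeta,\pi)\in v_j^\perp\times v_j^\perp$. Here $\pi$ is the change of direction, and $\zeta+l\pi$ is the displacement at distance $l$ from the start of the passage. In this frame $\Omega=d\pi\wedge d\zeta$, and $\nu_\pa=\{\pi=0\}$ along $L(v_j)$. So on the $j$th arc of $L_1$, the $\pi$-component of $\sigma$ is a constant $\pi_j$. Put $|\pi|^2=\sum_j|\pi_j|^2$.

At each negative puncture $\sigma$ tends to a parallel section. By ($*$), this section displaces the ends of the two adjacent passages by $O(\epsilon|\pi|)$. At a corner the displacement is zero. Let $l_j>4\sqrt\delta$ be the length of the $j$th passage. The boundary orientation of the $j$th arc is opposite to the Reeb flow along the passage. So $\zeta$ runs from $-l_j\pi_j+O(\epsilon|\pi|)$ to $O(\epsilon|\pi|)$, and \eqref{e:Stokes} gives
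\[
\int_S\Omega(\gamma)=\frac12\sum_j\int\pi_j\cdot d\zeta=\frac12\sum_jl_j|\pi_j|^2+O(\epsilon)|\pi|^2\ge0 .
\]
Since $\gamma$ is anti-linear, $\gamma=0$.
\end{proof}

\subsection{Counting disks}

\begin{lma}\label{l:compact}
The union of the spaces $\M_s$, $-1\le s\le1$, is compact. So is the space of solutions for any compact family of small perturbations.
\end{lma}

\begin{proof}
By Lemmas \ref{l:tame} and \ref{l:confine}, we may apply (C). All chords and orbits of the limit building have action below $\act_0$. We identify them by their homotopy classes in the graph underlying $\widetilde X$. In the positive end, a chord or orbit is determined by its class, which is a non-empty word or cyclic word. In the negative end there are no orbits. Each handle contains at most one component of $L_s$, so a chord there is some $c(\cdot,\cdot)$. It is determined by its class, which is a single edge.

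A collapsed circle that bounds an unpunctured disk has trivial class, and so converges to a point. A circle around the interior puncture has class $w$, and so converges to $\ow$.

A collapsed arc cuts off a subdisk that does not contain the positive puncture. Its class is the subword formed by the negative punctures in that subdisk. If this subword is empty, the arc converges to a point, and the subdisk contains at most one corner. Suppose the subword is non-empty, so that the limit is a chord. If both ends of the arc lie on $L_s$, the chord is in the negative end, so the subword is one letter $c_j$ and the chord is $c_{j,s}$. Otherwise the arc joins the two boundary arcs on $C$, the subword is $w$, and the chord is $\ow$.

Thus every collapsed curve either bounds an unpunctured disk, or is parallel to a puncture and has the same limit as that puncture. By Stokes' theorem the pieces cut off have zero energy. They are constants and trivial strips or cylinders, so the stable building has just one component.
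\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
There are finitely many words below the cut-off, so one bound on $\epsilon$ serves for all of them.

Consider the space of continuous maps into $\widetilde X$ with the boundary conditions and asymptotics of $\M_s$. It is weakly contractible. Indeed, $\widetilde X$ is homotopy equivalent to a graph, the components of $L_s$ and $C$ are contractible, and in the cyclic case the lifted orbit is a primitive loop in the graph. The conformal structures on the domain form an open simplex. So the Fredholm index is constant, and it is zero by Lemma \ref{l:regular}. The determinant line is orientable, uniquely up to a global sign.

By Lemma \ref{l:compact}, above some level of $t$ every disk in $\bigcup_s\M_s$ is a graph close to the trivial strip or cylinder over $\ow$. So there is a ball $U$ in a handle in which every disk has an injective point. By the same lemma this remains true for small perturbations. If $w$ is a word or a non-periodic cyclic word, then $\ow$ is injective before lifting, and the same holds for the projected disks in $X$.

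By (T), a generic small perturbation $J'$ of $J$ makes $\M$ regular. For a periodic cyclic word we take $J'$ on $\widetilde X$, so that it depends on the sheet singled out by the marker. In all other cases we take $J'$ on $X$.

Now let $J'$ be any small perturbation for which $\M$ is regular, possibly $J$ itself. By (T) there is a generic small perturbation of the path $J_s$ that runs from $J'$ to $J_1$. By Lemma \ref{l:compact}, its solutions form a compact oriented $1$-manifold. By Lemmas \ref{l:confine}, \ref{l:unique} and \ref{l:regular}, its boundary consists of $\M$ and the single point $S$. Hence the algebraic count of $\M$ is $\pm1$.
\end{proof}

\begin{rmk}
The proof of Lemma \ref{l:confine} also gives the triangularity used in the surgery formulas. Suppose a disk connects $\ow$ to a word $w'$ with $\act(w')\ge\act(w)$. Its energy is at most $O(\epsilon)$, so it lies in $X^N$. Then $w'$ and $w$ have the same class in the graph, and $w'=w$. Likewise, a disk from $\ow$ to $w$ cannot have additional negative punctures at orbits, since its energy would be negative. So anchoring does not affect the counts in Theorem \ref{t:count}.
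\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ab} C.~Abbas, \emph{An introduction to compactness results in symplectic field theory}, Springer, 2014.

\bibitem{AS} A.~Abbondandolo and M.~Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. 59 (2006), 254--316.

\bibitem{Av} R.~Avdek, \emph{Combinatorial Reeb dynamics on punctured contact 3-manifolds}, arXiv:2005.11428.

\bibitem{B} M.~B\"acke, \emph{Contact homology computations for singular Legendrian knots and the surgery formula in two dimensions}, arXiv:2303.12178.

\bibitem{BEE} F.~Bourgeois, T.~Ekholm and Y.~Eliashberg, \emph{Effect of Legendrian surgery}, Geom. Topol. 16 (2012), 301--389.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003), 799--888.

\bibitem{CEL} K.~Cieliebak, T.~Ekholm and J.~Latschev, \emph{Compactness for holomorphic curves with switching Lagrangian boundary conditions}, J. Symplectic Geom. 8 (2010), 267--298.

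\bibitem{CL} K.~Cieliebak and J.~Latschev, \emph{The role of string topology in symplectic field theory}, CRM Proc. Lecture Notes 49, Amer. Math. Soc., 2009, 113--146.

\bibitem{E08} T.~Ekholm, \emph{Rational symplectic field theory over $\Z_2$ for exact Lagrangian cobordisms}, J. Eur. Math. Soc. 10 (2008), 641--704.

\bibitem{E19} T.~Ekholm, \emph{Holomorphic curves for Legendrian surgery}, arXiv:1906.07228.

\bibitem{E24} T.~Ekholm, \emph{Legendrian surgery}, arXiv:2411.12144.

\bibitem{EL} T.~Ekholm and Y.~Lekili, \emph{Duality between Lagrangian and Legendrian invariants}, arXiv:1701.01284.

\bibitem{FH} J.~Fish and H.~Hofer, \emph{Feral curves and minimal sets}, Ann. of Math. 197 (2023), 533--738.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{W} C.~Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. 85 (2010), 347--407.

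\end{thebibliography}

\end{document}
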